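\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\UV}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\mpa}{m_{\mathrm p}}
\newcommand{\mb}{m_{\mathrm b}}
\newcommand{\eP}{e_{\mathrm P}}
\newcommand{\eB}{e_{\mathrm B}}
\newcommand{\er}{\mathfrak{e}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
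\numberwithin{equation}{section}

\title[Minimal energy of the relativistic Nelson model]{The minimal energy of the relativistic Nelson model in two spatial dimensions beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimal energy of the renormalized, translation invariant relativistic Nelson model in two spatial dimensions. Hinrichs and Matte found its leading asymptotics for many particles, for strong coupling and for small boson mass. In each of these regimes we determine the energy per particle up to an error that tends to zero. For many particles, the new terms involve a Pekar functional with logarithmic interaction and a renormalized Bogoliubov energy. No uniqueness or non-degeneracy of Pekar minimizers is assumed. In the other two regimes they involve the minimal energy of an infrared renormalized massless model.
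\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

The relativistic Nelson model describes $N$ spinless particles with relativistic kinetic energy that are linearly coupled to a massive scalar quantum field. In two spatial dimensions a logarithmic counter term suffices to remove its ultraviolet cutoff \cite{Sloan,Schmidt}. Hinrichs and Matte \cite{HM} proved a Feynman--Kac formula for the resulting Hamiltonian and used it to study the minimal energy $\mc E$. With $g$ the coupling constant and $\mpa,\mb$ the particle and boson masses, \cite[Theorem~2.6]{HM} states that
\begin{equation}\label{eq:HM}
\mc E\sim
\begin{cases}
-2\pi g^2N^2\ln N,& N\to\infty,\\
-\pi(2N^2-N)g^2\ln g^2,& |g|\to\infty,\\
2\pi g^2N(N-1)\ln \mb,& \mb\downarrow0,\ \mpa>0,\ N\ge2,\\
\pi g^2(2N^2-N)\ln\mb,& \mb\downarrow0,\ \mpa=0.
\end{cases}
\end{equation}
Later work on the model concerns fiber Hamiltonians \cite{HM2}, ergodicity \cite{HH} and the non-relativistic limit \cite{Sak}. To our knowledge, \eqref{eq:HM} has not been improved.

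We determine $\mc E/N$ up to $o(1)$ in all these limits. For $N\to\infty$ this adds three terms, of orders $N^2$, $N\ln N$ and $N$. For $|g|\to\infty$ it adds the term of order $g^2$ and the constant term, and for $\mb\downarrow0$ it adds the constant term. As in \eqref{eq:HM}, no Pauli principle is imposed.

The term of order $N$ contains a Bogoliubov correction. For mean field Bose gases such corrections were established in \cite{Sei,LNSS}, and for translation invariant gases by Brooks and Seiringer \cite{BS}. Analogous results for the polaron are proved in \cite{FS,BS2}. For the non-relativistic Nelson model, the leading mean field energy with a cutoff is found in \cite{AF}, and a renormalized Bogoliubov theory for the dynamics is developed in \cite{FLLM}. The theorem in \cite{BS} assumes that the classical minimizer is unique and non-degenerate up to symmetries. We do not know this for our functional. Moreover, our problem has an ultraviolet divergence, and its effective boson mass tends to zero. We avoid both assumptions by localizing the empirical measure of the particles with Gaussian windows. At a small cost in energy this produces a convex penalty which removes every degeneracy, including the one caused by translations. The idea that a second order lower bound needs no non-degeneracy is familiar from Melin's inequality \cite{Melin}.

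The strong coupling limit is not semiclassical, because $g^2$ has the dimension of a mass. It is equivalent to the limit of small masses at fixed coupling. To reach the constant term we show that the infrared renormalized energy has vanishing derivative with respect to the boson mass at zero.

\subsection*{Structure and notation}

The results are stated in Section~\ref{sec:results} and reduced to three propositions in Section~\ref{sec:proof}. The first of these is proved in Section~\ref{sec:red}, the second in Sections~\ref{sec:pekar} and~\ref{sec:N}, and the third in Section~\ref{sec:m}. An appendix recalls a formula for quadratic Hamiltonians. We use the following conventions.
\begin{itemize}
\item $B_r$ is the open disc of radius $r$ about $0$, $\chi_M$ is the indicator function of $M$, and $a\wedge b=\min\{a,b\}$.
\item For a measure or density $\sigma$ on $\RR^2$ we write $\sigma(f)=\int f\,\dd\sigma$ and $\hat\sigma(k)=\int\ee^{-\ii k\cdot y}\dd\sigma(y)$.
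\item The empirical measure of $x=(x_1,\dots,x_N)\in\RR^{2N}$ is $\varrho_x=N^{-1}\sum_j\delta_{x_j}$.
\item We write $p=-\ii\nabla$ and $\av{A}_\Psi=\av{\Psi|A\Psi}$. States are unit vectors, and operator inequalities are meant in the form sense.
\item The positive constants $c,C$ may change from line to line.
\end{itemize}

\subsection{The relativistic Nelson model in two spatial dimensions}

Let $N\ge1$, $g\ne0$, $\mpa\ge0$, $\mb>0$ and
\[
\psi(k)=(|k|^2+\mpa^2)^{1/2}-\mpa,\qquad \omega(k)=(|k|^2+\mb^2)^{1/2}.
\]
On the bosonic Fock space $\mc F$ over $L^2(\RR^2)$, let $\vp(f)=a^*(f)+a(f)$, and let $a_k$ be the pointwise annihilation operator. For $\UV<\infty$ we define, in $L^2(\RR^{2N},\mc F)$,
\[
H_\UV=\sum_{j=1}^N\psi(p_j)+\dd\Gamma(\omega)+g\sum_{j=1}^N\vp(\ee^{-\ii k\cdot x_j}\omega^{-1/2}\chi_{B_\UV})
+g^2N\int_{B_\UV}\frac{\dd k}{\omega(\omega+\psi)}.
\]
As $\UV\to\infty$, these operators have a norm resolvent limit $H$; see \cite[Corollary~3.8]{HM}. The minimal energy is $\mc E=\mc E(g,N,\mpa,\mb)=\inf\sigma(H)$.

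\section{Main results}\label{sec:results}

We first introduce the coefficients of our expansions.

\subsection{The Pekar and Bogoliubov energies}\label{ssec:PB}

Let $L(y)=2\pi(\ln(|y|/2)+\gamma)$, where $\gamma$ is Euler's constant. For real $u\in H^{1/2}(\RR^2)$ with $\|u\|=1$ put
\begin{equation}\label{eq:P}
\mc P(u)=\av{|p|}_u+\iint u(x)^2L(x-y)u(y)^2\,\dd x\,\dd y,\qquad \eP=\inf\mc P.
\end{equation}
Let $\mc M$ be the set of non-negative minimizers. For $u\in\mc M$ let $h=|p|+2L*u^2-\lambda$, with $\lambda\in\RR$ such that $hu=0$. Let $q$ be the projection onto $u^\perp$ and $u_k=q\,\ee^{\ii k\cdot x}u$. For $s\ge0$ we define operators on $u^\perp$ by
\[
D(s)=\Big(\frac{h}{h^2+s^2}\Big)^{1/2},\quad
M(s)=4\int_{\RR^2}\frac{|u_k\rangle\langle u_k|}{|k|^2+s^2}\,\dd k,\quad K(s)=D(s)M(s)D(s).
\]
The renormalized Bogoliubov energy is $\eB=\inf_{u\in\mc M}\eB(u)$, where
\begin{equation}\label{eq:B}
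\begin{aligned}
\eB(u)&=\lim_{\UV\to\infty}\Big(\pi\ln\UV-\int_{B_\UV}\frac{\av{u_k|(h+|k|)^{-1}u_k}}{|k|}\,\dd k\Big)\\
&\quad+\frac1{2\pi}\int_0^\infty\Tr\big[\ln(1-K(s))+K(s)\big]\,\dd s.
\end{aligned}
\end{equation}
We shall see that $\mc M\ne\emptyset$, that both terms in \eqref{eq:B} are finite, and that the infimum defining $\eB$ is attained.

\subsection{The infrared renormalized model}\label{ssec:IR}

In this subsection the masses in $\psi$ and $\omega$ are called $\mu\ge0$ and $m\in[0,1]$; the value $m=0$ is allowed. For $1\le\UV<\infty$ put
\[
L_{m,\UV}(y)=\int_{B_\UV}\frac{1-\cos(k\cdot y)}{\omega(k)^2}\,\dd k-2\pi\ln\UV .
\]
We denote the limit as $\UV\to\infty$, for $y\ne0$, by $L_{m,\infty}$. Then $L_{0,\infty}=L$. Consider the form
\begin{equation}\label{eq:form}
\begin{aligned}
\mathfrak g[\Psi]&=\sum_j\av{\psi(p_j)}_\Psi+\frac1N\sum_{j,l}\av{L_{m,\UV}(x_j-x_l)}_\Psi\\
&\quad+\int_{\RR^2}\omega\,\big\|\big(a_k+\sqrt N\chi_{B_\UV}\omega^{-3/2}(\hat\varrho_x(k)-1)\big)\Psi\big\|^2\dd k,
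\end{aligned}
\end{equation}
defined for those $\Psi$ in the form domain of $\sum_j|p_j|+\dd\Gamma(1+|k|)$ that have compact support in $x$. Let $E_{N,\UV}(\mu,m)$ be its infimum over states, and define the \emph{reduced energy}
\begin{equation}\label{eq:er}
\er_N(\mu,m)=\lim_{\UV\to\infty}\big(E_{N,\UV}(\mu,m)+\pi\ln\UV\big).
\end{equation}
The limit exists by Proposition~\ref{prop:red}. For $m=0$ the form \eqref{eq:form} describes the massless model in a non-Fock representation, as in \cite{Arai,LMS}, with the infinite infrared energy subtracted.

Finally, the counter term in $H_\UV$ contributes the function
\[
\kappa(t)=\pi\big(\ln2-1+t^{-1}+(1-t^{-2})\ln(1+t)\big),\qquad \kappa(0)=\pi\big(\ln2-\tfrac12\big).
\]

\subsection{Asymptotics of the minimal energy}

\begin{thm}\label{thm:main}
In each of the following limits the remaining parameters are fixed.
\begin{enumerate}
\item[(i)] As $N\to\infty$,
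\[
\mc E=-\pi g^2(2N^2-N)\ln\frac{g^2N}{\mb}+\eP g^2N^2+\Big(\eB+\kappa\Big(\frac{\mpa}{\mb}\Big)\Big)g^2N-\mpa N+o(N).
\]
\item[(ii)] As $|g|\to\infty$,
\[
\mc E=-\pi g^2(2N^2-N)\ln\frac{g^2N}{\mb}+\Big(\er_N(0,0)+\kappa\Big(\frac{\mpa}{\mb}\Big)\Big)g^2N-\mpa N+o(1).
\]
\item[(iii)] As $\mb\downarrow0$ with $\mpa>0$,
\[
\mc E=-2\pi g^2N(N-1)\ln\frac{g^2N}{\mb}+\Big(\er_N\Big(\frac{\mpa}{g^2N},0\Big)+\pi\ln\frac{2\mpa}{g^2N}-\pi\Big)g^2N+o(1).
\]
\item[(iv)] As $\mb\downarrow0$ with $\mpa=0$,
\[
\mc E=-\pi g^2(2N^2-N)\ln\frac{g^2N}{\mb}+\big(\er_N(0,0)+\kappa(0)\big)g^2N+o(\mb).
\]
\end{enumerate}
Furthermore, $\er_N(0,0)=N\eP+\eB+o(1)$ as $N\to\infty$.
\end{thm}

The proof is given in the next section.

\begin{rem}
The constants $\eP$, $\eB$ and $\er_N(0,0)$ do not depend on $g$, $\mpa$ or $\mb$. We have no closed expressions for them, and we do not decide whether $\mc M$ consists of the translates of a single function.
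\end{rem}

\section{Proof of the asymptotic expansions}\label{sec:proof}

Theorem~\ref{thm:main} follows from three properties of the reduced energy, which are proved in the later sections.

\begin{prop}\label{prop:red}
Let $\mu\ge0$ and $m\in[0,1]$. The limit \eqref{eq:er} exists and, with a universal constant $C$,
\begin{equation}\label{eq:UV}
|E_{N,\UV}(\mu,m)+\pi\ln\UV-\er_N(\mu,m)|\le CN\UV^{-1/2}\ln\UV,\qquad \UV\ge\max\{4,\mu^2\}.
\end{equation}
As a function of $m$, it is non-increasing and continuous at $0$. If $\mb\le g^2N$, then
\begin{equation}\label{eq:exact}
\frac{\mc E}{g^2N}=-\pi(2N-1)\ln\frac{g^2N}{\mb}+\kappa\Big(\frac{\mpa}{\mb}\Big)+\er_N\Big(\frac{\mpa}{g^2N},\frac{\mb}{g^2N}\Big).
\end{equation}
\end{prop}

\begin{prop}\label{prop:N}
As $N\to\infty$, we have $\er_N(\mu,m)=N\eP+\eB-N\mu+o(1)$, uniformly in $\mu,m\in[0,N^{-2/3}]$.
\end{prop}

\begin{prop}\label{prop:m}
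For fixed $N$, we have $\er_N(\mu,m)=\er_N(0,0)-N\mu+o(\mu+m)$ as $\mu+m\downarrow0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inserting Proposition~\ref{prop:N} into \eqref{eq:exact} gives (i). Inserting Proposition~\ref{prop:m} gives (ii) and (iv). Part (iii) follows from the continuity at $m=0$ and from $\kappa(t)=\pi\ln(2t)-\pi+o(1)$ as $t\to\infty$. The last assertion is the case $\mu=m=0$ of Proposition~\ref{prop:N}.
\end{proof}

\section{The reduced energy}\label{sec:red}

A dilation shows that $\mc E(g,N,\mpa,\mb)=t\,\mc E(g/\sqrt t,N,\mpa/t,\mb/t)$ for $t>0$. \emph{From now on we therefore assume $g^2N=1$ and call the masses $\mu$ and $m\le1$.} For $m>0$ put
\[
\alpha_x=\sqrt N\chi_{B_\UV}\omega^{-3/2}\hat\varrho_x,\quad A_k=a_k+\alpha_x(k),\quad
c_\UV=\int_{B_\UV}\Big(\frac N{\omega^2}-\frac1{\omega(\omega+\psi)}\Big)\dd k.
\]
Completing the square, we see that $G=H_\UV+c_\UV-2\pi N\ln\UV$ satisfies
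\begin{equation}\label{eq:G}
G=\sum_j\psi(p_j)+\int\omega A_k^*A_k\,\dd k+\frac1N\sum_{j,l}L_{m,\UV}(x_j-x_l).
\end{equation}
A Weyl transformation turns \eqref{eq:G} into \eqref{eq:form}. Hence $\inf\sigma(G)=E_{N,\UV}(\mu,m)$.

\subsection{Effective interaction and localization}

Put $U_m=L_{m,1}\ge0$. The Bessel function $J_0$ satisfies $1-J_0\ge c$ on $[1,\infty)$, and so
\begin{equation}\label{eq:U}
U_m(y)\ge c\ln(|y|\wedge m^{-1}),\qquad L_{m,\UV}\ge U_m-2\pi\ln\UV.
\end{equation}
For $1\le R\le\UV\le\infty$, the function $w_{R,\UV}(y)=\int_{B_\UV\setminus B_R}\ee^{\ii k\cdot y}\omega^{-2}\dd k$ has $L^2$-norm at most $C/R$, and $L_{m,\UV}-L_{m,R}=-w_{R,\UV}+O(R^{-2})$. The Sobolev inequality $\|v\|_4^2\le C\av{|p|}_v$ thus gives, for all $y\in\RR^2$,
\begin{equation}\label{eq:tail}
|w_{R,\UV}(\cdot-y)|+|(L_{m,\UV}-L_{m,R})(\cdot-y)|\le CR^{-1}(|p|+1).
\end{equation}
Combining this for a fixed large $R$ with \eqref{eq:U}, we obtain
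\begin{equation}\label{eq:coerc}
|p|+L_{m,\UV}(\cdot-y)\ge\tfrac12|p|+U_m(\cdot-y)-C.
\end{equation}
Let $\mc P_{m,\UV}$ be the functional \eqref{eq:P} with $L_{m,\UV}$ in place of $L$. Testing $G$ with the product of $v^{\otimes N}$ and the optimal coherent state gives
\begin{equation}\label{eq:trial}
E_{N,\UV}(\mu,m)\le N\mc P_{m,\UV}(v),\quad\text{and in particular}\quad E_{N,\UV}(\mu,m)\le CN.
\end{equation}

Let $\dd\nu(z)=\dd z/(2\pi|z|^3)$ and $\dd\nu_\mu(z)=(1+\mu|z|)\ee^{-\mu|z|}\dd\nu(z)$. Then $\nu-\nu_\mu$ is a positive measure of mass $\mu$, and the L\'evy--Khintchine formula reads
\begin{equation}\label{eq:LK}
\av{\psi(p)}_v=\frac12\int\|v(\cdot+z)-v\|^2\,\dd\nu_\mu(z).
\end{equation}
It implies the following IMS type bound for $\mathfrak q[\Psi]=\av{G-\inf\sigma(G)}_\Psi$. We write $x+z^{(j)}$ for $x$ with $x_j$ replaced by $x_j+z$.

\begin{lem}\label{lem:loc}
Let $F_y(x)$ be real valued, with $y$ in some measure space, and let $\|F(x)\|^2=\int F_y(x)^2\dd y\le1$ for all $x$. Then every state $\Psi$ in the form domain of $G$ satisfies
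\[
\int\mathfrak q[F_y\Psi]\,\dd y\le2\mathfrak q[\Psi]+\delta(F),\quad
\delta(F)=\sum_j\int\sup_x\|F(x+z^{(j)})-F(x)\|^2\dd\nu(z).
\]
\end{lem}

\begin{proof}
The vector $\tilde F=(F/\sqrt2,(1-\|F\|^2/2)^{1/2})$ has norm one, and its increments are bounded in norm by those of $F$. We have
\begin{align*}
\|\tilde F(x)\Psi(x)-\tilde F(x')\Psi(x')\|^2&=\|\Psi(x)-\Psi(x')\|^2\\
&\quad+\|\tilde F(x)-\tilde F(x')\|^2\,\mathrm{Re}\av{\Psi(x)|\Psi(x')}.
\end{align*}
Insert this into \eqref{eq:LK}. The other terms in $G$ commute with functions of $x$. Since $\mathfrak q\ge0$, the last component of $\tilde F$ can be dropped.
\end{proof}

\subsection{Input from the Feynman--Kac formula}\label{ssec:FK}

Let $m>0$, and let $X_1,\dots,X_N$ be independent L\'evy processes with symbol $-\psi$, started at $x_1,\dots,x_N$. For $0\le\lambda<\UV<\infty$ put
\begin{align*}
S_{\lambda,\UV,t}&=\frac1N\sum_{j,l}\int_0^t\!\int_0^s\!\int_{B_\UV\setminus B_\lambda}\frac{\ee^{-(s-r)\omega}}{\omega}\cos\big(k\cdot(X_{j,s}-X_{l,r})\big)\,\dd k\,\dd r\,\dd s\\
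&\quad-t\int_{B_\UV\setminus B_\lambda}\frac{\dd k}{\omega(\omega+\psi)}.
\end{align*}
Let $H_{\lambda,\UV}$ be $H_\UV$ with $B_\UV$ replaced by $B_\UV\setminus B_\lambda$, and let $H_{0,\infty}=H$. Fix a permutation symmetric $f:\RR^{2N}\to[0,1]$ with integral one, and write $[Y]_t=\int f(x)\EE_x[Yf(X_t)]\,\dd x$. We use three results of \cite{HM}.
\begin{enumerate}
\item[(a)] There are processes $S_{\lambda,\infty}$ with $S_{0,\infty}=S_{0,\UV}+S_{\UV,\infty}$ almost surely, for which (b) and (c) hold \cite[Definition~6.2, Remark~6.4, Lemma~6.5]{HM}.
\item[(b)] If $\UV<\infty$ or $\lambda=0$, then $\inf\sigma(H_{\lambda,\UV})=-\lim_{t\to\infty}t^{-1}\ln[\ee^{S_{\lambda,\UV,t}}]_t$ \cite[Corollary~2.3, Theorem~3.7, \S8.2]{HM}. For finite $\UV$ this is the standard formula for a square-integrable coupling function, whose proof is not affected by $\lambda$.
\item[(c)] If $1\le\vt\le\lambda<\UV\le\infty$ and $\mu\le\lambda$, then
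\[
\sup_x\EE_x[\ee^{\pm\vt S_{\lambda,\UV,t}}]\le C^N\ee^{C\vt^2Nt/\lambda}.
\]
This is the case $g^2N=1$ of \cite[Lemmas~5.1(iii) and~5.4, Remark~6.3]{HM}, combined by the Cauchy--Schwarz inequality.
\end{enumerate}
The quantity $[\ee^{S_{0,\UV,t}}]_t$ is the expectation of $\ee^{-tH_\UV}$ in the product of $f$ and the vacuum. By (b), $\inf\sigma(G)$ can therefore be computed on permutation symmetric states.

\subsection{Removal of the cutoffs}

The H\"older argument below refines the one in the proof of \cite[Theorem~2.5]{HM}.

\begin{proof}[Proof of Proposition~\ref{prop:red}]
\emph{Step 1: $m>0$.} We have $S_{0,\UV,t}=-\mc A_t+tc_\UV+O(1)$, where the remainder is deterministic and bounded in $t$, and
\[
\mc A_t=\frac1N\sum_{j,l}\int_0^t\!\int_0^s\!\int_{B_\UV}\frac{\ee^{-(s-r)\omega}}{\omega}\Big(1-\cos\big(k\cdot(X_{j,s}-X_{l,r})\big)\Big)\dd k\,\dd r\,\dd s\ge0.
\]
Put $Y_t=S_{\UV,\infty,t}$, $F=E_{N,\UV}(\mu,m)+2\pi N\ln\UV$ and $F'=\inf\sigma(H)+c_\UV$. By (a) and (b),
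\[
F=-\lim_{t\to\infty}\tfrac1t\ln[\ee^{-\mc A_t}]_t,\qquad F'=-\lim_{t\to\infty}\tfrac1t\ln[\ee^{-\mc A_t+Y_t}]_t.
\]
Since $\mc A_t$ is non-increasing in $m$, so is $E_{N,\UV}(\mu,m)$. By \eqref{eq:trial}, $0\le F\le CN\ln\UV$. Let $\vt=\sqrt\UV\ge2$ and let $\vt'$ be the conjugate exponent. H\"older's inequality and $\mc A_t\ge0$ give
\begin{align*}
[\ee^{-\mc A_t+Y_t}]_t&\le[\ee^{-\mc A_t}]_t^{1/\vt'}[\ee^{\vt Y_t}]_t^{1/\vt},\\
[\ee^{-\mc A_t}]_t\le[\ee^{-\mc A_t/\vt'}]_t&\le[\ee^{-\mc A_t+Y_t}]_t^{1/\vt'}[\ee^{-(\vt-1)Y_t}]_t^{1/\vt}.
\end{align*}
By (c), $F'\ge F/\vt'-CN\vt/\UV$ and $F\ge F'/\vt'-CN\vt/\UV$. It follows that $|F-F'|\le CN\UV^{-1/2}\ln\UV$.

The substitution $s=\omega+\psi+\mu$ shows that
\[
\int_{B_\UV}\frac{\dd k}{\omega(\omega+\psi)}-\pi\ln\frac\UV m\longrightarrow\kappa\Big(\frac\mu m\Big),\qquad\UV\to\infty.
\]
For $|k|\ge1$ the integrand equals $1/(2|k|^2)+O((1+\mu)|k|^{-3})$. Hence
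\[
c_\UV=\pi(2N-1)\ln(\UV/m)-\kappa(\mu/m)+O(N\UV^{-1/2}).
\]
This proves \eqref{eq:UV} and \eqref{eq:exact} for $m>0$.

\emph{Step 2: $m=0$.} As \eqref{eq:UV} is uniform in $m>0$, it remains to show that $E_{N,\UV}(\mu,m)\to E_{N,\UV}(\mu,0)$ as $m\downarrow0$, for fixed $N,\UV,\mu$. For fixed $\Psi$, the expression \eqref{eq:form} is continuous in $m$. This bounds the limit from above.

Conversely, take states with $\mathfrak q[\Psi]\le m$. By \eqref{eq:G} and \eqref{eq:U}, for large $R$ and small $m$ all particles lie within distance $R/8$ of $x_1$ with probability at least $1/2$. Let $\xi$ be Lipschitz with $\chi_{B_{1/4}}\le\xi\le\chi_{B_{1/2}}$, and put $F_y(x)=R^{-1}\prod_j\xi((x_j-y)/R)$ for $y\in\RR^2$. Then $\delta(F)\le CN/R$ and $\int\|F_y\Psi\|^2\dd y\ge c$. Lemma~\ref{lem:loc} and translation invariance yield a state supported in $B_R^N$ with $\mathfrak q\le C(m+N/R)$.

We transform this state to the representation \eqref{eq:form} and replace $m$ by $0$. This raises its energy by at most $o(1)$. Indeed, $\omega\ge|k|$, and uniformly on bounded sets we have $L_{m,\UV}\to L_{0,\UV}$ and
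\[
\big\||k|^{1/2}(\omega^{-3/2}-|k|^{-3/2})(\hat\varrho_x-1)\chi_{B_\UV}\big\|\longrightarrow0.
\]
Now let $m\downarrow0$ and then $R\to\infty$.
\end{proof}

\section{The Pekar problem and its fluctuations}\label{sec:pekar}

\subsection{Compactness}

The next lemma will be applied both to product states and to reduced density matrices of $N$-particle states.

\begin{lem}\label{lem:comp}
Let $m_n\to0$ and $\UV_n\to\infty$, the values $0$ and $\infty$ being allowed. Let $\Gamma_n$ be exchange invariant density matrices on $L^2(\RR^4)$, with one-particle reductions $\Gamma_n^{(1)}$. Assume that $e_n=\Tr[(|p_1|+L_{m_n,\UV_n}(x_1-x_2))\Gamma_n]$ is bounded above.
\begin{enumerate}
\item[(i)] $\Tr[|p|\Gamma_n^{(1)}]$ is bounded, and the distributions of $x_1-x_2$ are tight.
\item[(ii)] If the distributions of $x_1$ and $(x_1,x_2)$ converge vaguely to $\sigma\ne0$ and $\sigma\otimes\sigma$, then $\liminf e_n\ge\eP$. If also $\limsup e_n\le\eP$, then $\sigma=u^2\dd x$ with $u\in\mc M$, and $\Gamma_n^{(1)}\to|u\rangle\langle u|$ in trace norm.
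\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:U} and \eqref{eq:coerc}. In (ii), tightness of $x_1-x_2$ implies $\sigma(f)=\sigma(f)\sigma(\RR^2)$ for $f\in C_c(\RR^2)$, so $\sigma$ is a probability measure. The $\Gamma_n^{(1)}$ thus have tight densities and bounded kinetic energy, and are relatively compact in trace norm. Let $\Gamma=\sum_i|v_i\rangle\langle v_i|$ be the limit of a subsequence. Then $\sigma=u^2\dd x$ with $u=(\sum_i|v_i|^2)^{1/2}$.

The functions $L_{m_n,R}$ are bounded below and converge locally uniformly to $L_{0,R}$. We use \eqref{eq:tail}, pass to the limit along the subsequence, and then let $R\to\infty$. This gives
\[
\liminf e_n\ge\Tr[|p|\Gamma]-\av{|p|}_u+\mc P(u).
\]
By \eqref{eq:LK} and the triangle inequality in $\ell^2$, we have the Hoffmann-Ostenhof inequality $\Tr[|p|\Gamma]\ge\av{|p|}_u$. Equality requires the vector $(v_i(x))_i$ to have constant direction, which means $\Gamma=|u\rangle\langle u|$. Both assertions follow.
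\end{proof}

If $\mc P_{m_n,\UV_n}(v_n)$ is bounded above, then by (i) suitable translates of $v_n^2$ have a non-zero vague limit point. Hence
\begin{equation}\label{eq:liminf}
\liminf_n\,\inf\mc P_{m_n,\UV_n}\ge\eP,\qquad\mc M\ne\emptyset.
\end{equation}
For $u\in\mc M$, the potential $L*u^2$ is continuous and grows logarithmically, so $h$ has compact resolvent. By the Perron--Frobenius theorem, $u>0$ and $h\ge c$ on $u^\perp$.

\subsection{Finiteness of the Bogoliubov energy}

\begin{lem}\label{lem:gap}
Let $h=|p|+V$ with $V$ continuous and bounded below. Let $u$ be a real state with $hu=0$ and $\av{|p|}_u\le C_0$, and assume $h\ge c_0>0$ on $u^\perp$. Define $u_k$ as in Section~\ref{ssec:PB}. Then $u^2$ has variance at most $C$, and
\begin{align}
\|u_k\|&\le C(1\wedge|k|),\label{eq:uk}\\
\omega^{-1}\av{u_k|(h+\omega)^{-1}u_k}&=\tfrac12|k|^{-2}+O(|k|^{-5/2}),\quad|k|\ge1,\label{eq:second}\\
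\Big\|\int_{B_\UV\setminus B_R}\frac{|u_k\rangle\langle u_k|}{\omega^2+s^2}\,\dd k\Big\|_{\mathrm{HS}}&\le\frac C{R+s},\quad1\le R\le\UV\le\infty.\label{eq:HS}
\end{align}
The constants depend only on $c_0$ and $C_0$.
\end{lem}

\begin{proof}
Put $v=\ee^{\ii k\cdot x}u$. Then $hv=\ee^{\ii k\cdot x}(|p+k|-|p|)u$ has norm at most $|k|$, which gives \eqref{eq:uk}. Since $\|u_k\|^2=\iint(1-\cos k\cdot(x-y))u(x)^2u(y)^2\dd x\,\dd y$, Fatou's lemma bounds the variance.

From $\big||p+k|-|p|-|k|\big|\le2(|p||k|)^{1/2}$ we get $\|(h-|k|)v\|\le C|k|^{1/2}$. Consequently $|\av{u|v}|\le C|k|^{-1/2}$ and $\av{v|(h+\omega)^{-1}v}=(|k|+\omega)^{-1}+O(|k|^{-3/2})$. This proves \eqref{eq:second}.

Apart from the projections $q$, the operator in \eqref{eq:HS} has a kernel $u(x)w(x-y)u(y)$ with $\|w\|_2\le C/(R+s)$. By Young's inequality its Hilbert--Schmidt norm is at most $\|u\|_4^2\|w\|_2$.
\end{proof}

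\begin{lem}\label{lem:finite}
If $u\in\mc M$, then $M(0)\le h$ on $u^\perp$, we have $\|K(s)\|<1$ for $s>0$, and both terms in \eqref{eq:B} are finite.
\end{lem}

\begin{proof}
The first term is finite by \eqref{eq:uk} and \eqref{eq:second}. For real $v\perp u$ in the form domain of $h$,
\[
\mc P\Big(\frac{u+tv}{\|u+tv\|}\Big)=\eP+t^2\Big(\av{h}_v-4\int\frac{|\av{u_k|v}|^2}{|k|^2}\,\dd k\Big)+o(t^2).
\]
As $h$ and $M(0)$ are real operators, this gives $M(0)\le h$.

Let $f=M(0)^{1/2}v$ with $\|v\|=1$. Then $\av{h^{-1}}_f\le1$ and $\|f\|^2\le b:=\|M(0)\|$. The spectral region $h>2b$ therefore contributes at most $1/2$ to $\av{h^{-1}}_f$, whence
\[
\av{D(s)^2}_f\le\frac12+\frac12\cdot\frac{4b^2}{4b^2+s^2}.
\]
Since $M(s)\le M(0)$, we obtain $\|K(s)\|\le1-c(1\wedge s^2)$. By \eqref{eq:uk} and \eqref{eq:HS}, $\|K(s)\|_{\mathrm{HS}}\le C/(1+s)$. The last integrand in \eqref{eq:B} is thus bounded in modulus by $C(1+s)^{-2}\ln(2+1/s)$.
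\end{proof}

\subsection{Penalized minimizers}\label{ssec:pen}

Fix real $f_1,f_2,\ldots\in C_c^\infty(\RR^2)$ whose linear span is dense in $C_0(\RR^2)$ and which satisfy $\|f_i\|_\infty,\|\nabla f_i\|_\infty\le2^{-i}$. Fix also $u\in\mc M$ and $\ve\in(0,1]$. Until the end of Section~\ref{sec:N}, constants may depend on $u$ and $\ve$, and $N$ is large. We consider $N$-dependent parameters with
\begin{equation}\label{eq:data}
\begin{gathered}
\UV=N^3,\qquad0<m\le N^{-2/3},\qquad0<\eta\le N^{-2},\\
\zeta\in\RR^N,\qquad\sum_{i\le N}\big(\zeta_i-\av{f_i}_u\big)^2\longrightarrow0.
\end{gathered}
\end{equation}
Here $N$ may run through a subsequence. Since $|p|+\eta|x|$ has compact resolvent, the functional
\[
\mc J_N(v)=\mc P_{m,\UV}(v)+\eta\av{|x|}_v+\ve^2\sum_{i\le N}\big(\av{f_i}_v-\zeta_i\big)^2
\]
has a minimizing state $u_N\ge0$. Put $\rho_N=u_N^2$ and $V_N=2L_{m,\UV}*\rho_N$. For a suitable $\lambda_N$, the function $u_N$ is the ground state, with eigenvalue $0$, of
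\[
h_N=|p|+V_N+\eta|x|+2\ve^2\sum_{i\le N}\big(\rho_N(f_i)-\zeta_i\big)f_i-\lambda_N.
\]

\begin{lem}\label{lem:pen}
The $u_N$ are bounded in $H^{1/2}$ and converge to $u$ in $L^2$, and $h_N\to h$ in the norm resolvent sense. In particular, Lemma~\ref{lem:gap} applies to $(h_N,u_N)$ with uniform constants. Furthermore,
\begin{equation}\label{eq:hN}
h_N\ge|p|+2U_m*\rho_N-C,\qquad N\mc J_N(u_N)\ge N\eP-o(1).
\end{equation}
If $\zeta_i=\av{f_i}_u$ for all $i\le N$, then also $N\mc J_N(u_N)\le N\eP+o(1)$.
\end{lem}

\begin{proof}
We have $\mc P_{m,\UV}(u)\le\mc P_{0,\UV}(u)\le\eP+C/\UV$, and $\av{|x|}_u<\infty$ by Lemma~\ref{lem:gap}. This proves the last assertion, and in general it gives $\mc J_N(u_N)\le\eP+o(1)$. By \eqref{eq:liminf}, the last term of $\mc J_N(u_N)$ tends to zero. Hence $\rho_N\to u^2$ vaguely, and Lemma~\ref{lem:comp} gives the assertions on $u_N$.

The $\hat\rho_N$ converge uniformly and are bounded in $L^2$. Therefore
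\[
V_N(x)-V_N(0)=2\,\mathrm{Re}\int_{B_\UV}(1-\ee^{\ii k\cdot x})\hat\rho_N(k)\,\omega^{-2}\dd k
\]
converges locally uniformly to $2L*u^2(x)-2L*u^2(0)$. By \eqref{eq:tail}, $|V_N-2U_m*\rho_N|\le C$. Thus $V_N\ge-C$, and since $\rho_N(V_N)\le C$, the sequence $V_N(0)$ is bounded.

It follows that $h_N$ and $h$ agree up to additive constants with operators $|p|+\tilde V_N$ and $|p|+\tilde V$, where $\tilde V_N\ge1+2U_m*\rho_N$ and $\tilde V_N\to\tilde V$ locally uniformly. Let $\mc R_N,\mc R$ be their inverses and let $\xi_r=\xi(\cdot/r)$, with $\xi\in C_c^\infty$ equal to one near $0$. By \eqref{eq:U}, both $\|(1-\xi_r)\mc R\|$ and $\limsup_N\|(1-\xi_r)\mc R_N\|$ vanish as $r\to\infty$. Moreover,
\[
\xi_r\mc R_N-\mc R\xi_r=\mc R\big([|p|,\xi_r]+(\tilde V-\tilde V_N)\xi_r\big)\mc R_N,\qquad\|[|p|,\xi_r]\|\le C/r.
\]
Hence $\mc R_N\to\mc R$ in norm, and the lowest eigenvalues converge. This proves the convergence of $h_N$ and the first bound in \eqref{eq:hN}.

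Finally, with $u_{N,k}$ defined from $u_N$, \eqref{eq:uk} gives
\[
\mc P_{0,\UV}(u_N)-\mc P_{m,\UV}(u_N)=\int_{B_\UV}\frac{m^2\|u_{N,k}\|^2}{|k|^2\omega^2}\,\dd k\le Cm^2\ln\frac1m=o(1/N).
\]
Since $\mc P_{0,\UV}(u_N)\ge\eP-C/\UV$ by \eqref{eq:tail}, the second bound follows.
\end{proof}

\subsection{The fluctuation Hamiltonian}

Let $q_N$ be the projection onto $u_N^\perp$. On the Fock space $\mc F(u_N^\perp)$, we denote the annihilation, field and number operators by $b$, $\vp_b$ and $\mc N$. Put
\[
(Sv)(k)=\chi_{B_\UV}\omega^{-1/2}\av{u_{N,k}|v},\qquad g_i=\ve q_Nf_iu_N.
\]
With a real orthonormal basis $(v_i)$ of $u_N^\perp$, we define on $\mc F(u_N^\perp)\otimes\mc F$
\begin{gather*}
T=\dd\Gamma(h_N)+\dd\Gamma(\omega),\qquad W_+=\sum_ib^*(v_i)\vp(Sv_i),\qquad W=W_++W_+^*,\\
\HH=T+W+\sum_{i\le N}\vp_b(g_i)^2.
\end{gather*}
By Lemma~\ref{lem:pen}, $\mc N\le CT$. We abbreviate $\tilde T=T+\ln N$.

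\begin{lem}\label{lem:quad}
We have
\[
\inf\sigma(\HH)+\pi\ln\UV\longrightarrow\eB(u)+r(u,\ve),
\]
where $r(u,\ve)\ge0$ depends only on $u$ and $\ve$ and tends to $0$ as $\ve\downarrow0$. Furthermore,
\begin{equation}\label{eq:quadbd}
\HH\ge cT-C\ln N,\qquad\pm W\le C\tilde T.
\end{equation}
\end{lem}

\begin{proof}
Define $D_N(s)$ from $h_N$ as in Section~\ref{ssec:PB}, and put
\begin{gather*}
M_N(s)=4\int_{B_\UV}\frac{|u_{N,k}\rangle\langle u_{N,k}|}{\omega^2+s^2}\,\dd k,\qquad P_N=4\sum_{i\le N}|g_i\rangle\langle g_i|,\\
K_N(s)=D_N(s)(M_N(s)-P_N)D_N(s).
\end{gather*}
We extend all operators by zero to $L^2(\RR^2)$. By Lemmas~\ref{lem:gap} and~\ref{lem:pen}, for each $s\ge0$ we have $D_N(s)\to D(s)$ in norm and $M_N(s)\to M(s)$ in Hilbert--Schmidt norm. Also $P_N\to P=4\ve^2\sum_i|qf_iu\rangle\langle qf_iu|$ in trace norm, and $\|K_N(s)\|_{\mathrm{HS}}\le C/(1+s)$.

The compact operator $h^{-1/2}(M(0)-P)h^{-1/2}$ is at most $1$, by Lemma~\ref{lem:finite}. If $1$ were an eigenvalue, there would be a non-zero $v\perp u$ with $Pv=0$. Then $\int f_iuv=0$ for all $i$, which is impossible because $u>0$. Hence, for large $N$,
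\begin{equation}\label{eq:stable}
M_N(0)-P_N\le(1-c)h_N,\quad\text{and so}\quad K_N(s)\le1-c\quad\text{for all }s\ge0.
\end{equation}
We apply Lemma~\ref{lem:A} and integrate the term linear in $K_N$ explicitly:
\begin{align*}
\inf\sigma(\HH)&=-\int_{B_\UV}\frac{\av{u_{N,k}|(h_N+\omega)^{-1}u_{N,k}}}{\omega}\,\dd k+\frac14\Tr P_N\\
&\quad+\frac1{2\pi}\int_0^\infty\Tr\big[\ln(1-K_N(s))+K_N(s)\big]\dd s.
\end{align*}
After adding $\pi\ln\UV$, we can pass to the limit by dominated convergence, using \eqref{eq:uk}, \eqref{eq:second} and \eqref{eq:stable}. Since $\int_0^\infty\Tr[DPD]\,\dd s=\frac\pi2\Tr P$, the limit is $\eB(u)+r(u,\ve)$ with
\[
r(u,\ve)=\frac1{2\pi}\int_0^\infty\ln\det\big(1+(1-K)^{-1/2}DPD(1-K)^{-1/2}\big)\,\dd s.
\]
This is finite, because the limit and $\eB(u)$ are. The integrand decreases to zero as $\ve\downarrow0$, so $r(u,\ve)\to0$.

For small $c'>0$, the stability condition in \eqref{eq:stable} also holds for the operators $T+(1+c')(\HH-T)$ and $T\pm c'W$. The same formula bounds them below by $-C\ln N$, which proves \eqref{eq:quadbd}.
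\end{proof}

\section{Large particle numbers}\label{sec:N}

In this section $G$ is taken with $\mu=0$ and is restricted to permutation symmetric functions. We put $E=\inf\sigma(G)$.

\subsection{Comparison with the fluctuation Hamiltonian}

Given parameters as in \eqref{eq:data}, put
\[
\Pi_\zeta(x)=\ve^2N\sum_{i\le N}\big(\varrho_x(f_i)-\zeta_i\big)^2,\qquad G'=G+\Pi_\zeta+\eta\sum_j|x_j|\ge G.
\]
The Weyl transformation $a_k\mapsto a_k-\sqrt N\chi_{B_\UV}\omega^{-3/2}\hat\rho_N(k)$ turns $G'$ into $N\mc J_N(u_N)+\KK$, where
\begin{gather*}
\KK=\sum_j(h_N)_j+\dd\Gamma(\omega)+N^{-1/2}\sum_j\phi(x_j)+\sum_{i\le N}Z_i^2,\\
\phi(y)=\vp\big(\chi_{B_\UV}\omega^{-1/2}(\ee^{-\ii k\cdot y}-\hat\rho_N)\big),\qquad Z_i=\ve\sqrt N\big(\varrho_x(f_i)-\rho_N(f_i)\big).
\end{gather*}
We use the excitation map of \cite{LNSS}. It is the unitary $\sum_nu_N^{\otimes(N-n)}\otimes_{\mathrm s}\Phi_n\mapsto(\Phi_n)_n$ from the symmetric $N$-particle space onto the subspace $\{\mc N\le N\}$ of $\mc F(u_N^\perp)$. If $A$ is a symmetric one-body operator with $\av{A}_{u_N}=0$, it transforms $\sum_jA_j$ into
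\begin{equation}\label{eq:exc}
b^*(Au_N)\sqrt{N-\mc N}+\sqrt{N-\mc N}\,b(Au_N)+\dd\Gamma(q_NAq_N).
\end{equation}
We keep the symbol $\KK$ for the transformed operator. Its first two terms become $T$.

\begin{lem}\label{lem:compare}
\begin{enumerate}
\item[(i)] Let $\ln N\le n_0\le N$. On the subspace $\{\mc N\le n_0\}$ we have $\pm(\KK-\HH)\le C(n_0/N)^{1/2}\tilde T$.
\item[(ii)] Let $\theta,\tilde\theta:[0,\infty)\to[0,1]$ be smooth with $\theta^2+\tilde\theta^2=1$, $\theta=1$ on $[0,1/2]$ and $\theta=0$ on $[1,\infty)$. Let $\mathbb A\in\{\KK,\HH\}$ and $\beta\le\inf\sigma(\mathbb A)$. If $\Phi$ is a state and $\Phi'=\theta(\mc N/n_0)\Phi$, then
\[
\av{\mathbb A-\beta}_{\Phi'}\le\av{\mathbb A-\beta}_\Phi+Cn_0^{-2}\av{\tilde T}_\Phi,\qquad\|\Phi'\|^2\ge1-2\av{\mc N}_\Phi/n_0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We start with an observation. If $\pm B\le C\tilde T$, then the component $B_l$ of $B$ that raises $\mc N$ by $l$ satisfies $\|\tilde T^{-1/2}B_l\tilde T^{-1/2}\|\le C$. This is because $B_l$ is a Fourier coefficient of $t\mapsto\ee^{\ii t\mc N}B\ee^{-\ii t\mc N}$. By \eqref{eq:quadbd}, the observation applies to $W_+$.

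(i) By \eqref{eq:exc}, the third term of $\KK$ is the sum of $W_+\sqrt{1-\mc N/N}$, its adjoint, and $\mc C=N^{-1/2}\dd\Gamma(q_N\phi q_N)$. Replacing the square root by $1$ costs at most $C(n_0/N)\tilde T$. Likewise, for $\Phi$ in our subspace,
\[
\|(Z_i-\vp_b(g_i))\Phi\|\le C2^{-i}(n_0/N)^{1/2}\|(\mc N+1)^{1/2}\Phi\|.
\]
Together with $\|\vp_b(g_i)\Phi\|\le C2^{-i}\|(\mc N+1)^{1/2}\Phi\|$, this takes care of the last term of $\KK$.

It remains to bound $\mc C$. On the sector $\mc N=n\le n_0$, completing the square gives, for $\delta>0$,
\begin{equation}\label{eq:square}
\pm N^{-1/2}\sum_{j\le n}\phi(x_j)\le\delta\,\dd\Gamma(\omega)+\frac1{\delta N}\int_{B_\UV}\Big|\sum_{j\le n}(\ee^{-\ii k\cdot x_j}-\hat\rho_N)\Big|^2\frac{\dd k}{\omega^2}.
\end{equation}
Since $|\ee^{-\ii k\cdot y}-\hat\rho_N|^2\le2-2\,\mathrm{Re}(\ee^{\ii k\cdot y}\hat\rho_N)$, the integral over $B_1$ is at most $2n\sum_jU_m*\rho_N(x_j)$. By \eqref{eq:tail}, the rest of the integral is at most
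\[
2\sum_{j,l\le n}w_{1,\UV}(x_j-x_l)+2n^2\|\hat\rho_N\|_2^2\le Cn\ln N+Cn\sum_{j\le n}(|p_j|+1).
\]
By \eqref{eq:hN} and the spectral gap of $h_N$, the whole integral is bounded on this sector by $Cn_0\,\dd\Gamma(h_N)$. Now choose $\delta=(n_0/N)^{1/2}$.

(ii) This is the usual localization of the excitation number; cf.\ \cite{LNSS}. By \eqref{eq:quadbd} and (i) with $n_0=N$, the observation applies to $B=\mathbb A-T$, and $B_l=0$ for $|l|>2$. Evaluating $\theta$ and $\tilde\theta$ at $\mc N/n_0$, we have $\theta\mathbb A\theta+\tilde\theta\mathbb A\tilde\theta-\mathbb A=\sum_lB_ld_l(\mc N)$ with functions $|d_l|\le Cn_0^{-2}$. We drop $\tilde\theta(\mathbb A-\beta)\tilde\theta\ge0$. The bound on the norm is Markov's inequality.
\end{proof}

\subsection{Upper bound}

\begin{lem}\label{lem:upper}
For all sequences $\mu\in[0,N^{-2/3}]$ and $m\in(0,N^{-2/3}]$,
\[
\limsup_{N\to\infty}\big(\er_N(\mu,m)+N\mu-N\eP\big)\le\eB.
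\]
\end{lem}

\begin{proof}
Let $u\in\mc M$, $\zeta_i=\av{f_i}_u$ and $\eta=N^{-2}$. Choose a state with $\av{\HH}\le\inf\sigma(\HH)+1/N$. By \eqref{eq:quadbd}, it satisfies $\av{T}\le C\ln N$. We localize it with $n_0=\sqrt N$, normalize it, and transform back. By Lemmas~\ref{lem:pen}, \ref{lem:quad} and~\ref{lem:compare}, the resulting state has $\av{\mc N}\le C\ln N$ and
\[
\av{G}+\pi\ln\UV\le N\eP+\eB(u)+r(u,\ve)+o(1).
\]
To restore the particle mass, write
\begin{equation}\label{eq:rmu}
\psi(p)=|p|-\mu+r_\mu(p),\qquad0\le r_\mu(p)\le\mu\wedge(\mu^2/|p|).
\end{equation}
Kato's inequality $|p|^{-1}\le C|x-x_0|$, valid for every $x_0$, and the variance bound of Lemma~\ref{lem:gap} give $\av{r_\mu}_{u_N}\le C\mu^2$. Hence
\[
\sum_j\av{r_\mu(p_j)}\le2N\av{r_\mu}_{u_N}+2\mu\av{\mc N}=o(1).
\]
Apply \eqref{eq:UV}, let $\ve\downarrow0$, and optimize over $u$.
\end{proof}

\subsection{Lower bound}

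Localization by a symmetric statistic of the positions is used in \cite{BS}, where the statistic is a regularized median. We localize the whole empirical measure, first macroscopically and then on the scale of its fluctuations.

\begin{lem}\label{lem:lower}
There is $u\in\mc M$ with $\liminf_{N\to\infty}\big(\er_N(0,N^{-2/3})-N\eP\big)\ge\eB(u)$.
\end{lem}

\begin{proof}
Let $m=N^{-2/3}$ and $\UV=N^3$. We work along a subsequence that realizes the lower limit, and pass to further subsequences when needed. By \eqref{eq:trial}, $E\le N\eP+o(1)$. By \eqref{eq:G}, every sequence of symmetric states with $\mathfrak q=O(1)$ therefore satisfies
\begin{equation}\label{eq:apriori}
\limsup\,\av{|p_1|+L_{m,\UV}(x_1-x_2)}\le\eP.
\end{equation}
We start from symmetric states $\Psi$ with compact support in $x$ and $\mathfrak q[\Psi]\le1/N$. Steps 1--3 modify $\Psi$ and preserve symmetry and compact support.

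\emph{Step 1: Breaking translation invariance.} By \eqref{eq:apriori} and Lemma~\ref{lem:comp}(i), there is $R$, independent of $N$, such that $\varrho_x(x_1+B_R)\ge1/2$ with probability at least $1/2$. Take a Lipschitz function $f$ with $\chi_{B_{R+1}}\le f\le\chi_{B_{R+2}}$, and put
\[
F_y(x)=\|f\|_2^{-1}\big(\varrho_x(f(\cdot-y))-\tfrac14\big)_+,\qquad y\in\RR^2.
\]
Then $\|F\|\le1$, $\delta(F)\le C/N$ and $\int\|F_y\Psi\|^2\dd y\ge c$. By Lemma~\ref{lem:loc}, some normalized $F_y\Psi$ has $\mathfrak q\le C/N$. We translate it by $-y$ and call the result $\Psi$. On its support, $\varrho_x(f)\ge1/4$.

\emph{Step 2: Selecting a minimizer.} The measures $\sigma$ of mass at most one with $\sigma(f)\ge1/4$ form a vaguely compact space, metrized by
\[
d(\sigma,\sigma')^2=\sum_i\big(\sigma(f_i)-\sigma'(f_i)\big)^2.
\]
We may assume that the laws of $\varrho_x$ on this space converge weakly. Choose $\sigma$ in the support of the limit. For $s>0$, the scalar function $F=(1-d(\varrho_x,\sigma)/s)_+$ satisfies $\delta(F)\le C/(Ns^2)$ and $\liminf\|F\Psi\|>0$. Let $s=s_N\to0$ sufficiently slowly. Then Lemma~\ref{lem:loc} yields states $\Psi$ with $\mathfrak q[\Psi]\to0$ that are supported in
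\[
\Omega_N=\{x:d(\varrho_x,\sigma)\le s_N\}.
\]
For any symmetric states supported in $\Omega_N$, the distributions of $x_1$ and $(x_1,x_2)$ converge vaguely to $\sigma$ and $\sigma\otimes\sigma$. By \eqref{eq:apriori} and Lemma~\ref{lem:comp}, $\sigma=u^2\dd x$ with $u\in\mc M$. For the same reason, the one-particle density matrices of any such states with $\mathfrak q=O(1)$ converge to $|u\rangle\langle u|$.

\emph{Step 3: Producing the penalty.} Fix $\ve\in(0,1]$. Let $\zeta\mapsto F_\zeta(x)^2$, with $F_\zeta>0$, be the Gaussian density on $\RR^N$ whose coordinates are independent with means $\varrho_x(f_i)$ and variances $t_i=2^{-i}/(\ve N)$. Then $\|F\|=1$ and $\int\Pi_\zeta F_\zeta^2\,\dd\zeta\le\ve$. For $x'=x+z^{(j)}$,
\[
\|F(x')-F(x)\|^2\le\sum_{i\le N}\frac{(\varrho_{x'}(f_i)-\varrho_x(f_i))^2}{4t_i}\le\frac\ve N(1\wedge|z|^2).
\]
Thus $\delta(F)\le2\ve$. By Lemma~\ref{lem:loc} there is $\zeta$ such that the normalized $F_\zeta\Psi$, again called $\Psi$, satisfies $\mathfrak q[\Psi]+\av{\Pi_\zeta}_\Psi\le3\ve+o(1)$. This state is supported in $\Omega_N$, so
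\[
\sum_{i\le N}\big(\zeta_i-\av{f_i}_u\big)^2\le2s_N^2+\frac{2\av{\Pi_\zeta}_\Psi}{\ve^2N}\longrightarrow0.
\]
As $\Psi$ has compact support, we can choose $\eta\in(0,N^{-2}]$ with $\eta\sum_j\av{|x_j|}_\Psi\le1/N$. Now \eqref{eq:data} holds.

\emph{Step 4: Passing to $\HH$.} Let $\Phi$ be the image of $\Psi$ under the Weyl transformation and the excitation map. Put $\beta=E-N\mc J_N(u_N)$. Then $\beta\le0$ by \eqref{eq:trial}, $\KK\ge\beta$, and
\begin{equation}\label{eq:excess}
\av{\KK}_\Phi\le\beta+3\ve+o(1).
\end{equation}
Step~2 and $u_N\to u$ give $\av{\mc N}_\Phi=o(N)$. Inequality \eqref{eq:square} also holds on the full $N$-particle space with $n=N$. With $\delta=1/2$ it gives $\KK\ge T/2-CN\ln N$, and so $\av{T}_\Phi\le CN\ln N$.

We apply Lemma~\ref{lem:compare}(ii) with $n_0=\delta N$, for a small fixed $\delta>0$. The new state still satisfies \eqref{eq:excess}. By Lemma~\ref{lem:compare}(i) and \eqref{eq:quadbd}, we have $\KK\ge cT-C\ln N$ on $\{\mc N\le\delta N\}$. Hence the new state satisfies $\av{T}\le C\ln N$. We may therefore localize once more, with $n_0=\sqrt N$, and retain both this bound and \eqref{eq:excess}. Lemma~\ref{lem:compare}(i) now gives $\inf\sigma(\HH)\le\beta+3\ve+o(1)$. By \eqref{eq:hN} and Lemma~\ref{lem:quad},
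\[
E+\pi\ln\UV\ge N\eP+\eB(u)-3\ve-o(1).
\]
Since $u$ was chosen before $\ve$, the assertion follows from \eqref{eq:UV}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
By \eqref{eq:rmu} and monotonicity in $m$, we have $\er_N(\mu,m)+N\mu\ge\er_N(0,N^{-2/3})$. The claim follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower} and the continuity at $m=0$. The two lemmas also show that the infimum defining $\eB$ is attained.
\end{proof}

\section{Small masses}\label{sec:m}

In this section $N$ is fixed. Constants may depend on $N$, but not on $m$, $\UV$ or $\eta$.

\subsection{Ground states in a weak trap}

Let $\mu=0$, $m\in(0,1]$, $\UV\ge4$ and $\eta>0$. Put $G_\eta=G+\eta\sum_j|x_j|$. The particle Hamiltonian has compact resolvent, the bosons are massive, and the coupling function is square-integrable. Under these conditions $E_\eta(m)=\inf\sigma(G_\eta)$ is an isolated eigenvalue \cite[Theorem~4.1]{DG}.

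We represent $\mc F$ as the $L^2$-space of a Gaussian measure, in which $\vp(f)$ is a multiplication operator whenever $\overline{f(k)}=f(-k)$. We call such $f$ real. The semigroup improves positivity, by the argument for \cite[Theorem~2.2]{HM}. The eigenvalue is therefore simple, with a positive and permutation symmetric ground state $\Psi$. Put $\mc H=G_\eta-E_\eta(m)$ and $R_k=\omega(k)(\mc H+\omega(k))^{-1}$.

The pull-through formula reads $a_k\Psi=-R_k\alpha_x(k)\Psi$. Its iterated form is
\[
a_{k_1}\cdots a_{k_n}\Psi=-\Big(\mc H+\sum_i\omega(k_i)\Big)^{-1}\sum_i\omega(k_i)\alpha_x(k_i)\prod_{l\ne i}a_{k_l}\Psi.
\]
By induction, $\|a_{k_1}\cdots a_{k_n}\Psi\|\le\prod_i\sqrt N\omega(k_i)^{-3/2}$. If $f_x$ is real and $|f_x|\le f$ for all $x$, Wick ordering thus gives
\begin{equation}\label{eq:moments}
\av{\vp(f_x)^8}_\Psi^{1/8}\le C\big(\|f\|_2+\|\omega^{-3/2}f\|_1\big).
\end{equation}

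The family $G_\eta$ is analytic in $m>0$. Inserting the pull-through formula into the Hellmann--Feynman formula, we find
\[
-E_\eta'(m)=Nm\int_{B_\UV}\Big(2-\av{R_k+R_k^2}_{\hat\varrho_x(k)\Psi}\Big)\frac{\dd k}{\omega^4}.
\]
Since $2-t-t^2\le3(1-t)$, it follows that
\begin{equation}\label{eq:deriv}
0\le-E_\eta'(m)\le3Nm\int_{\RR^2}\frac{\Delta(k)}{\omega^4}\,\dd k,\qquad\Delta(k)=1-\av{R_k}_{\hat\varrho_x(k)\Psi}\in[0,1].
\end{equation}

By \eqref{eq:UV} and \eqref{eq:trial}, the numbers $E_{N,\UV}(0,m)+\pi\ln\UV$ have a finite supremum $C_1$ over $m$ and $\UV$. From now on we assume that
\begin{equation}\label{eq:ass}
E_\eta(m)+\pi\ln\UV\le C_1+1.
\end{equation}
Given $\UV$ and $m'>0$, this holds for all $m\in[m',1]$ once $\eta$ is small, because $E_\eta$ is non-increasing.

By Section~\ref{ssec:FK}(b) and (c), $H_{1,\UV}\ge-C$. This bound persists when the free energy of the uncoupled modes $|k|<1$ is removed. Completing the square in these modes only, we obtain
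\begin{equation}\label{eq:Q}
\mc H\ge Q-C,\qquad Q=\int_{B_1}\omega A_k^*A_k\,\dd k+\frac1N\sum_{j,l}U_m(x_j-x_l).
\end{equation}
In particular $\av{Q}_\Psi\le C$. For real $f$ supported in $B_1$, put $\vp_A(f)=\vp(f)+2\av{f|\alpha_x}$. The commutation relations give
\begin{equation}\label{eq:fluct}
\vp_A(f)^2\le4\|\omega^{-1/2}f\|^2(Q+1).
\end{equation}
This holds for each fixed $x$, so $f$ may depend on $x$.

\subsection{Suppression of long jumps}

Let $\tau_z$ denote translation of $x_1$ by $z$, and put $O(z)=\av{\Psi|\tau_z\Psi}\in[0,1]$. We shall use the ground state representation. Let $F$ be a bounded smooth function, with bounded derivatives, of $x_1$ and of a field $\vp(f)$. The real function $f$ may depend smoothly on $x_1$. If $F'$ is the derivative with respect to the field variable, then
\begin{equation}\label{eq:gsr}
\av{\mc H}_{F\Psi}=\frac12\int\av{\Psi\,|\,|\tau_zF-F|^2\,\tau_z\Psi}\,\dd\nu(z)+\big\langle|F'|^2\|\omega^{1/2}f\|^2\big\rangle_\Psi.
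\end{equation}
The first term on the right equals $\mathrm{Re}\av{F\Psi|[|p_1|,F]\Psi}$. The next lemma is an Agmon type estimate. It rests on the fact that the field records where the particles are.

\begin{lem}\label{lem:jumps}
For sufficiently small $m$, all $Z\ge1$ and all $s\ge0$,
\[
\int_{|z|>Z}(1\wedge s^2|z|^2)\,O(z)^{3/4}\,\dd\nu(z)\le C\big(s^2Z^{-1/8}+s\,m^{9/8}\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: A region of high energy.} Let $b\ge4$ and $b\le r\le1/(bm)$. Put $\mc B=B_{1/r}\setminus B_{1/(br)}$ and $\ell=\int_{\mc B}\omega^{-2}\dd k\ge\pi\ln b$. Define
\[
f_y=\frac{\ee^{-\ii k\cdot y}\chi_{\mc B}}{2\sqrt N\ell\,\omega^{1/2}},\qquad Y(y)=-\vp(f_y),\qquad\beta(y)=\frac1\ell\int_{\mc B}\frac{\cos(k\cdot y)}{\omega^2}\,\dd k.
\]
Then $Y(y)=\beta*\varrho_x(y)-\vp_A(f_y)$. We have $\beta(y)\ge1/2$ for $|y|\le r$. Since $|J_0(t)|\le Ct^{-1/2}$, we also have $|\beta(y)|\le C/\ell\le1/8$ for $|y|\ge br$, if $b$ is large.

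Let $|y-y'|\ge2br$ and consider the set of particle and field configurations
\[
\Sigma=\{|x_1-y|\le r/2,\ Y(y)-Y(y')\le1/4\}.
\]
On $\Sigma$, either $|x_j-x_1|>r/2$ for some $j$, or $|\vp_A(f_y-f_{y'})|\ge1/8$. By \eqref{eq:U} and \eqref{eq:fluct}, $Q+1\ge c(\ln b)\chi_\Sigma$. In view of \eqref{eq:Q}, we can fix $b$ so large that $\mc H\ge1$ on functions supported in $\Sigma$. We assume $m\le b^{-2}$.

\emph{Step 2: The Agmon estimate.} Fix $z_0$ with $|z_0|\ge2br$. Choose smooth functions $\theta,\xi$ with $\chi_{(-\infty,0]}\le\theta\le\chi_{(-\infty,1/4]}$ and $\chi_{B_{1/4}}\le\xi\le\chi_{B_{1/2}}$. Put
\[
\Theta_y^\pm=\theta\big(Y(y)-Y(y\pm z_0)\big),\qquad\xi_y=\xi((x_1-y)/r),
\]
and let $X_\pm^2=\int\|\xi_y\Theta_y^\pm\Psi\|^2\dd y$. Plancherel's theorem in $y$ and $\|[|p|,\ee^{\ii k\cdot x}]\|\le|k|$ give $\int\|[|p_1|,\xi_y]\Psi\|^2\dd y\le\|\nabla\xi\|_2^2$. Also $\|\omega^{1/2}f_y\|^2\le Cr^{-2}$. We apply Step~1 and \eqref{eq:gsr} to $F=\xi_y\Theta_y^\pm$ and integrate over $y$. The result is $X_\pm^2\le CX_\pm+C$, and hence $X_\pm\le C$.

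\emph{Step 3: The overlap.} Put $I(R)=\int_{B_R}O(z)\,\dd z$ and $\Phi_y=\int_{y+B_{r/4}}\Psi\,\dd x_1$. The latter is a non-negative function of the remaining variables. By Fubini's theorem,
\[
\int\|\Phi_y\|^2\dd y\le Cr^2I(r),\qquad\int\av{\Phi_y|\Phi_{y+z_0}}\,\dd y\ge cr^2\int_{z_0+B_{r/8}}O(z)\,\dd z.
\]
By the Cauchy--Schwarz inequality in $x_1$ and Step~2, $\int\|\Theta_y^\pm\Phi_y\|^2\dd y\le Cr^2$. We insert $1\le\Theta_y^++\Theta_{y+z_0}^-$ into the scalar product and obtain
\begin{equation}\label{eq:ball}
\int_{z_0+B_{r/8}}O(z)\,\dd z\le C\sqrt{I(r)}.
\end{equation}
Covering annuli by such discs, with $r=R/(2b)$, we find $I(2R)\le I(R)+C\sqrt{I(R)}$ for $2b^2\le R\le2/m$. Hence $I(R)\le C\ln^2(2+R)$ for $R\le2/m$. For $R>2/m$ we use \eqref{eq:ball} with $r=1/(bm)$ and get $I(R)\le C(mR)^2\ln^2(1/m)$. In both cases $I(R)\le CR^2(R^{-3/2}+m^{3/2})$ for $R\ge1$. By H\"older's inequality,
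\[
\int_{B_R}O(z)^{3/4}\dd z\le CR^2(R^{-9/8}+m^{9/8}).
\]
Summation over dyadic annuli proves the lemma.
\end{proof}

\subsection{The derivative with respect to the boson mass}

Lemma~\ref{lem:jumps} would suffice to bound the derivative in \eqref{eq:deriv}. To show that it tends to zero, we add a field dependent corrector to the particle position. The idea comes from the variational formula for diffusion constants \cite{KV} and their relation to the effective mass \cite{Spohn}.

\begin{lem}\label{lem:Delta}
For every $\delta>0$ there are $C_\delta,m_\delta>0$ such that $\Delta(k)\le\delta\omega(k)+C_\delta|k|^2$ for all $k$, whenever $m\le m_\delta$ and \eqref{eq:ass} holds.
\end{lem}

\begin{proof}
By permutation symmetry and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
\Delta(k)\le\tfrac12\|\Phi\|^2+\av{1-R_k}_{\ee^{-\ii k\cdot x_1}\Psi},\qquad\Phi=(\ee^{\ii k\cdot(x_1-x_2)}-1)\Psi,
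\end{equation}
where $\Phi=0$ if $N=1$.

\emph{Step 1: The first term.} By \eqref{eq:Q} and \eqref{eq:U}, we have $\mc H\ge1-C\chi_{\{|x_1-x_2|\le C\}}$ for small $m$. Since $\|\mc H\Phi\|\le2|k|$, this gives $\|\Phi\|^2\le2|k|\|\Phi\|+C|k|^2$. Thus $\|\Phi\|\le C|k|$.

\emph{Step 2: The corrector.} Let $2\le J\le1/m$, $\mc B=B_1\setminus B_{1/J}$ and $\ell=\frac12\int_{\mc B}|k|^2\omega^{-4}\dd k\ge c\ln J$. Define the $\RR^2$-valued field
\[
\Xi(y)=\vp(f_y),\qquad f_y=\frac{\ii k\,\ee^{-\ii k\cdot y}\chi_{\mc B}}{2\sqrt N\ell\,\omega^{5/2}}.
\]
Then $\|\omega^{1/2}f_y\|^2+\|\omega^{-1/2}\nabla_yf_y\|^2\le C/\ell$. The Jacobian of $y+\Xi(y)$ is
\[
1+\nabla\Xi(y)=\frac1{N\ell}\sum_j\int_{\mc B}\frac{k\otimes k}{\omega^4}\big(1-\cos k\cdot(y-x_j)\big)\dd k+\vp_A(\nabla_yf_y).
\]
The first term has norm at most $N^{-1}\sum_j4\wedge(U_m(y-x_j)/\ell)$. We also have $U_m(y+z)\le2U_m(y)+C|z|^2$. With \eqref{eq:fluct} and $\av{Q}_\Psi\le C$, it follows that
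\[
\|(1+\nabla\Xi(x_1+z))\Psi\|^2\le C(1+|z|^2)/\ln J.
\]
Consequently $d_z=z+\Xi(x_1+z)-\Xi(x_1)$ satisfies the first bound in
\begin{equation}\label{eq:dz}
\av{|d_z|^2}_\Psi\le\frac{C|z|^2(1+|z|^2)}{\ln J},\qquad\av{|d_z|^8}_\Psi\le C|z|^8.
\end{equation}
The second one follows from \eqref{eq:moments}, with a constant independent of $J$. Since $d_z=-\tau_zd_{-z}$, both bounds also hold with $\tau_z\Psi$ in place of $\Psi$.

\emph{Step 3: The second term.} Let $F=\exp(-\ii k\cdot(x_1+\Xi(x_1)))$, so that $|\tau_zF-F|\le2\wedge|k||d_z|$. In \eqref{eq:gsr}, the field term and the jumps with $|z|\le Z$ contribute at most $C|k|^2Z^3/\ln J$, by \eqref{eq:dz}. For the remaining jumps, H\"older's inequality and \eqref{eq:dz} give
\[
\av{\Psi\,|\,|\tau_zF-F|^2\,\tau_z\Psi}\le C(1\wedge|k|^2|z|^2)\,O(z)^{3/4}.
\]
By Lemma~\ref{lem:jumps},
\[
\av{\mc H}_{F\Psi}\le C\omega(k)^2\big(Z^3/\ln J+Z^{-1/8}+m^{1/8}\big).
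\]
We choose first $Z$, then $J$, and then $m_\delta$ so that the right hand side is at most $\delta\omega(k)^2/2$. By \eqref{eq:moments}, $\|(F-\ee^{-\ii k\cdot x_1})\Psi\|\le C_J|k|$. The operator $1-R_k\ge0$ is bounded both by $1$ and by $\mc H/\omega(k)$. The second term in \eqref{eq:split} is therefore at most $2C_J^2|k|^2+\delta\omega(k)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:m}]
Since $m\int\omega^{-3}\dd k=2\pi$, Lemma~\ref{lem:Delta} and \eqref{eq:deriv} give
\[
0\le-E_\eta'(m)\le C\delta+C_\delta\,m\ln(1/m)
\]
for small $m$. We integrate from $m'$ to $m$ and let $\eta\downarrow0$, $\UV\to\infty$ and $m'\downarrow0$, in this order. As $\delta$ is arbitrary, we obtain $\er_N(0,0)-\er_N(0,m)=o(m)$.

The function $r_\mu$ in \eqref{eq:rmu} is the Fourier transform of $\nu-\nu_\mu\le(1\wedge\mu^2|z|^2)\nu$. By Lemma~\ref{lem:jumps} with $Z=1$,
\[
\av{r_\mu(p_1)}_\Psi\le\int(1\wedge\mu^2|z|^2)\,O(z)\,\dd\nu(z)\le C\mu(\mu+m).
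\]
Using $\Psi$ as a trial state and taking the same limits, we find for all small $m\ge0$
\[
0\le\er_N(\mu,m)+N\mu-\er_N(0,m)\le C\mu(\mu+m).\qedhere
\]
\end{proof}

\appendix

\section{The minimal energy of a quadratic Hamiltonian}

The following formula for coupled oscillators is well known.

\begin{lem}\label{lem:A}
Let $h\ge c>0$ be a real operator with compact resolvent on a Hilbert space $\mathfrak k$ with a conjugation, and let $(v_i)$ be a real orthonormal basis. Let $m>0$ and $\UV<\infty$. Let $S:\mathfrak k\to L^2(B_\UV)$ be a Hilbert--Schmidt operator that maps real vectors to functions with $\overline{f(k)}=f(-k)$, and let $g_1,\dots,g_n\in\mathfrak k$ be real. Put
\begin{gather*}
\HH=\dd\Gamma(h)+\dd\Gamma(\omega)+\sum_i\vp_b(v_i)\vp(Sv_i)+\sum_i\vp_b(g_i)^2,\\
D(s)=\Big(\frac h{h^2+s^2}\Big)^{1/2},\qquad M(s)=4S^*\frac\omega{\omega^2+s^2}S,\qquad P=4\sum_i|g_i\rangle\langle g_i|.
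\end{gather*}
If $M(0)-P\le(1-c')h$ for some $c'\in(0,1)$, then
\[
\inf\sigma(\HH)=\frac1{2\pi}\int_0^\infty\Tr\ln\big(1-D(s)(M(s)-P)D(s)\big)\,\dd s.
\]
\end{lem}

\begin{proof}
For finitely many modes, $\HH+\frac12\Tr(h\oplus\omega)$ is a system of oscillators with squared frequency matrix
\[
\Omega^2=\begin{pmatrix}h^2+h^{1/2}Ph^{1/2}&2h^{1/2}S^*\omega^{1/2}\\2\omega^{1/2}Sh^{1/2}&\omega^2\end{pmatrix}>0.
\]
Hence
\[
\inf\sigma(\HH)=\frac12\Tr(\Omega-h\oplus\omega)=\frac1{2\pi}\int_0^\infty\ln\frac{\det(s^2+\Omega^2)}{\det(s^2+h^2\oplus\omega^2)}\,\dd s.
\]
Taking a Schur complement gives the formula.

In general, let $\pi_l$ project onto the first $l$ real eigenvectors of $h$. Replace $S$ and $g_i$ by $S\pi_l$ and $\pi_lg_i$, and approximate $\omega$ uniformly on $B_\UV$ by even step functions. Then only finitely many modes are coupled. The form changes by at most $\delta_l(\dd\Gamma(h)+\dd\Gamma(\omega)+1)$, with $\delta_l\to0$. Multiplying the free energies by $1\pm2\delta_l$ and adding $\pm\delta_l$, we enclose $\HH$ between two operators to which the finite dimensional formula applies. The corresponding operators $D(M-P)D$ eventually stay below $1-c'/2$ and converge in $L^1(\dd s)$ with respect to the trace norm. Hence both bounds converge to the asserted expression.
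\end{proof}

\end{document}
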